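\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\usepackage[left=3cm,right=3cm,bottom=3.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\def\e{\epsilon}
\def\R{{\mathbb R}}
\def\C{{\mathscr C}}
\def\LL{{\mathscr L}}
\def\T{{\mathbf T}}
\def\F{{\mathcal F}}
\def\dd{\,\mathrm{d}}

\begin{document}

\title[A short proof of modified scattering with a trapping potential]{A short proof of modified scattering for the Vlasov--Poisson system with a trapping potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

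\begin{abstract}
We give a short, self-contained proof of the theorem of Bigorgne, Velozo Ruiz and Velozo Ruiz on global existence and modified scattering for small solutions of the two-dimensional Vlasov--Poisson system with the external potential $-|x|^2/2$. In self-similar variables, crude estimates show that the time derivative of the self-consistent potential decays exponentially, while its Laplacian grows at most polynomially. The inequality $\|\nabla\psi\|_{L^\infty}^2\lesssim\|\psi\|_{L^\infty}\|\Delta\psi\|_{L^\infty}$ then makes the force field converge, with as many derivatives as the data have. The rest follows from a Picard iteration and the chain rule. For data of class $C^N$, $N\geq1$, the scattering state is of class $C^{N-1}$ and is approached at the rate $(1+t)^4e^{-2t}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the large time behavior of small solutions to
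\begin{equation}\label{VP}
\begin{cases}
\partial_t f+v\cdot\nabla_xf+x\cdot\nabla_vf-\mu\nabla_x\phi\cdot\nabla_vf=0,\\
\Delta_x\phi=\rho(f):=\int_{\R^2}f\dd v,\\
f(0,x,v)=f_0(x,v),
\end{cases}
\end{equation}
with $t\geq0$, $x,v\in\R^2$ and $\mu=\pm1$. This is the \emph{Vlasov--Poisson system with the trapping potential} $-|x|^2/2$. As usual, the Poisson equation means that the \emph{force field} is obtained from the \emph{spatial density} by
$$\nabla_x\phi=K*\rho(f),\qquad K(x):=\frac{x}{2\pi|x|^2}.$$

Without an external potential, and in dimension three, small solutions were constructed by Bardos and Degond \cite{BD85} using characteristics, and later by Smulevici \cite{Sm16} using vector fields. They converge only along corrected linear trajectories. This \emph{modified scattering} was proved by Choi and Kwon \cite{CK16}. Simpler proofs, with an explicit correction, are due to Ionescu, Pausader, Wang and Widmayer \cite{IPWW22} and to Flynn, Ouyang, Pausader and Widmayer \cite{FOPW23}. Bigorgne \cite{B26} has recently obtained convergence in the topology of the data.

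For \eqref{VP}, small data global existence is due to A.~Velozo Ruiz and R.~Velozo Ruiz \cite{VV23}. Modified scattering to a regular state is the main theorem of Bigorgne, Velozo Ruiz and Velozo Ruiz \cite{BVV23}. Their proof is a bootstrap on the sharp space-time decay of the density. It relies on nonlinearly modified weights, a separate estimate with exponential loss at top order, and a higher order commutation formula for modified vector fields.

The simplest other proof that we know is that of Huang and Kwon \cite{HK26}, who adapt \cite{FOPW23} by means of a lens transform. They decompose the field over position and velocity scales, estimate its gradient with a loss in time, and continue a local solution by a bootstrap argument. They show that $\sqrt f$ scatters to a state in $L^2\cap L^\infty$, at the rate $(1+t)^{10}e^{-t}$. Their theorem does not include the higher order statements of \cite{BVV23}. On the other hand, it needs no spatial weights, and they also construct wave operators; we address neither point. The one-dimensional problem is studied in \cite{H26}.

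Here we prove the theorem of \cite{BVV23}, including its higher order statements, by an elementary argument which treats all orders at once.

\subsection{A first look at the main result}

Set $s=\frac{x-v}2$ and $u=\frac{x+v}2$, and write $\bar f(t,s,u)=f(t,x,v)$. In these coordinates the linear flow
$$(X_\LL,V_\LL)(t,x,v)=(x\cosh t+v\sinh t,\;x\sinh t+v\cosh t)$$
is the map $(s,u)\mapsto(e^{-t}s,e^tu)$.

\begin{theorem}\label{thm_intro}
Let $N\geq1$, and let $f_0\in C^N$ be small in the sense of \eqref{data}. Then \eqref{VP} has a unique global solution. Moreover, there are functions $Q_\infty$ and $f_\infty$ of class $C^{N-1}$ for which the following estimates hold, uniformly in $(t,x,v)$.
\begin{enumerate}
\item The normalized stable averages converge:
$$\Big|e^{2t}\int_{\R^2}\bar f(t,s,e^tu)\dd s-Q_\infty(u)\Big|\lesssim(1+t)^3e^{-2t}.$$
\item Define $\phi_\infty$ by $\nabla\phi_\infty=4K*Q_\infty$, so that $\Delta\phi_\infty=4Q_\infty$. Then
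$$\big|e^t\nabla_x\phi(t,X_\LL)-\nabla\phi_\infty(u)\big|\lesssim\big((1+t)^4+|s|\big)e^{-2t}.$$
\item The distribution function converges along modified characteristics:
$$\Big|f\Big(t,X_\LL+\frac{\mu t}{2e^t}\nabla\phi_\infty(u),V_\LL-\frac{\mu t}{2e^t}\nabla\phi_\infty(u)\Big)-f_\infty(x,v)\Big|\lesssim(1+t)^4e^{-2t}.$$
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{BVV23}, with better rates. The factor $4$ is the Jacobian of $(s,u)\mapsto(x,v)$; see Remark \ref{rem_compare}.

\begin{remark}\leavevmode
\begin{enumerate}
\item The mechanism is the following. Let $\Phi(t,y)=\phi(t,e^ty)$, and suppose that $\nabla\Phi$ and its first $N$ derivatives are small. Integration along characteristics then bounds $N$ derivatives of the rescaled density and current by $\e(1+t)^C$, where $\e$ is the size of the data. After normalizing the additive constant in $\Phi$, the Poisson equation and the conservation of mass give
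$$\Delta\Phi=O\big(\e(1+t)^C\big),\qquad\partial_t\Phi=O\big(\e(1+t)^Ce^{-2t}\big),$$
and both bounds hold with $N$ derivatives. By interpolation, $\nabla\Phi$ and its first $N$ derivatives vary by $O(\e(1+t)^Ce^{-t})$ on $[t,t+1]$. This is summable, so a single step recovers the assumption and proves that the field converges.

Polynomial losses are therefore harmless, and the sharp decay of the density is not needed to construct the solution. This is why we can do without modified weights, commutation with modified vector fields, decompositions of the field, and a separate treatment of the top order. No local existence theory is used either.

\item Several ingredients are borrowed. The coordinates $(s,u)$, the vector fields, the count of unstable vector fields, the equation for the stable averages and the form of the correction come from \cite{VV23,BVV23}. Letting a strong norm grow slowly while a weaker quantity converges is the strategy of \cite{IPWW22}. Controlling the time variation of the rescaled field through conservation of mass is an idea used in \cite{FOPW23,HK26}. Iterating globally in time goes back to \cite{BD85}, and the identity \eqref{eq_G} is of a standard type; see \cite[Section 1.3]{B26}. The interpolation inequality is classical; compare \cite[Lemma A.1]{BBH93}. Our contribution is to apply it to the time increments of the potential, and to see that this closes the estimates at every order.
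\end{enumerate}
\end{remark}

\subsection{Outline of the paper}
\begin{itemize}
\item \textbf{Section \ref{sec_prelim}.} The system is rewritten along the linear flow, and two elementary lemmas are proved.
\item \textbf{Section \ref{sec_results}.} The results are stated in full and compared with those of \cite{BVV23}.
\item \textbf{Section \ref{sec_global}.} The field is estimated and the global solution is constructed.
\item \textbf{Section \ref{sec_scatt}.} The asymptotic profiles are identified and modified scattering is deduced.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

Fix an integer $N\geq1$ and a real number $M>3$. Constants in $\lesssim$ depend only on $N$ and $M$. For $a\in\R^2$, let $\langle a\rangle=(1+|a|^2)^{1/2}$ and $a^\perp=(-a^2,a^1)$. By a \emph{solution} of \eqref{VP} we mean a $C^1$ solution such that $\rho(|f|)$ is bounded in $L^1\cap L^\infty$ on compact time intervals and $K*\rho(f)$ is continuous.

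\subsection{The system along the linear flow}

Our unknowns are
$$g(t,s,u):=\bar f(t,e^{-t}s,e^tu),\qquad E(t,y):=e^t\nabla_x\phi(t,e^ty).$$
In the variables of $g$ we have $x=e^ty$, $v=x-2e^{-t}s$ and $\nabla_v=-\frac12e^tD$, where
$$y=u+e^{-2t}s,\qquad D:=\nabla_s-e^{-2t}\nabla_u.$$
In a function of $(t,s,u)$, the letter $y$ always has this meaning. Note that $D$ annihilates functions of $y$. For $h=h(s,u)$, define
$$I_t[h](y):=\int_{\R^2}h(s,y-e^{-2t}s)\dd s,\qquad I_\infty[h](u):=\int_{\R^2}h(s,u)\dd s.$$
Since $\mathrm{d}v=4e^{-2t}\dd s$ at fixed $x$, we have
\begin{equation}\label{dictionary}
e^{2t}\rho(f)(t,e^ty)=4I_t[g(t)](y),\qquad e^{2t}\int_{\R^2}\bar f(t,s,e^tu)\dd s=I_\infty[g(t)](u).
\end{equation}
As $K$ is homogeneous of degree $-1$, the system \eqref{VP} is equivalent to
\begin{equation}\label{system}
\T_Eg:=\partial_tg+\frac\mu2E(t,y)\cdot Dg=0,\qquad g(0)=\bar f_0,\qquad E=4K*I_t[g].
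\end{equation}

\subsection{Vector fields}

The vector fields of \cite{VV23,BVV23} are
$$S_i=e^{-t}(\partial_{x^i}-\partial_{v^i}),\quad U_i=e^t(\partial_{x^i}+\partial_{v^i}),\quad L=x\cdot\nabla_x+v\cdot\nabla_v,\quad R=x^\perp\cdot\nabla_x+v^\perp\cdot\nabla_v.$$
In the variables of $g$ they do not depend on time:
$$S_i=\partial_{s^i},\qquad U_i=\partial_{u^i},\qquad L=s\cdot\nabla_s+u\cdot\nabla_u,\qquad R=s^\perp\cdot\nabla_s+u^\perp\cdot\nabla_u.$$
Let $\lambda_u=\{U_1,U_2,L,R\}$ and $\lambda=\lambda_u\cup\{S_1,S_2\}$. We write $Z^\alpha$, $Z^\beta$ for words in $\lambda$. The length of $Z^\beta$ is $|\beta|$, and $\beta_u$ is the number of its letters in $\lambda_u$. The remaining letters are called \emph{stable}. The notation $Z^\gamma$ is reserved for words in $\lambda_u$. Of course, \eqref{dictionary} also relates $Z^\beta f$ to $Z^\beta g$.

On functions on the plane, $U_i$, $L$, $R$ act as $\partial_{y^i}$, $y\cdot\nabla_y$, $y^\perp\cdot\nabla_y$. On functions of $x=e^ty$, such as $\phi$, this means $e^t\partial_{x^i}$, $x\cdot\nabla_x$, $x^\perp\cdot\nabla_x$. These conventions are consistent, since
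\begin{equation}\label{on_y}
Z[\psi(y)]=(Z\psi)(y)\quad\text{for }Z\in\lambda_u,\qquad S_i[\psi(y)]=e^{-2t}(U_i\psi)(y).
\end{equation}
Vector valued functions are differentiated componentwise. We set
$$\|\psi\|_k:=\sum_{|\gamma|\leq k}\|Z^\gamma\psi\|_{L^\infty(\R^2)},\qquad c_L:=2,\qquad c_Z:=0\quad\text{for }Z\neq L.$$

\begin{lemma}\label{lem_comm}
Let $Z\in\lambda_u$.
\begin{enumerate}
\item The commutator $[Z,D_i]$ is a constant linear combination of $D_1,D_2$, and $[S_j,D_i]=0$. On the plane, $[Z,\partial_i]$ is a constant linear combination of $\partial_1,\partial_2$, and $\Delta Z=(Z+c_Z)\Delta$.
\item Suppose that $h\in C^1$ and its derivatives along $\lambda$ are $O(\langle s\rangle^{-m})$ for some $m>2$. Then, for $t\in[0,\infty]$,
$$I_t[Zh]=(Z-c_Z)I_t[h],\qquad I_t[S_ih]=e^{-2t}U_iI_t[h].$$
In particular $I_t[Dh]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a direct computation. The operator $I_t$ commutes with translations in $u$ and with simultaneous rotations of $s$ and $u$, and $I_t[h(r\,\cdot)](y)=r^{-2}I_t[h](ry)$. Differentiating these relations at the identity gives the first formula in (b). The second says that the integral of $\partial_{s^i}[h(s,y-e^{-2t}s)]$ vanishes.
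\end{proof}

\subsection{Two inequalities for the Poisson equation}

\begin{lemma}\label{lem_poisson}
Let $0\leq k\leq N$. For $\psi\in C^k(\R^2)$, whenever the right hand sides are finite,
\begin{equation}\label{kernel}
\|K*\psi\|_0\lesssim\|\psi\|_{L^1}^{1/2}\|\psi\|_{L^\infty}^{1/2},\qquad\|K*\psi\|_k\lesssim\sum_{|\gamma|\leq k}\|Z^\gamma\psi\|_{L^1\cap L^\infty},
\end{equation}
and the first bound holds for any $\psi\in L^1\cap L^\infty$. If $\psi\in C^{k+1}$, its distributional Laplacian is of class $C^k$, and $\|\psi\|_k$, $\|\Delta\psi\|_k$ are finite, then
\begin{equation}\label{interp}
\|\nabla\psi\|_k\lesssim\|\psi\|_k^{1/2}\|\Delta\psi\|_k^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Splitting $K$ at radius $r$ gives $|K*\psi|\lesssim r\|\psi\|_{L^\infty}+r^{-1}\|\psi\|_{L^1}$, and we optimize in $r$. The behavior of $K$ under translations, dilations and rotations gives
$$U_i(K*\psi)=K*U_i\psi,\qquad L(K*\psi)=K*(L\psi+\psi),\qquad R(K*\psi)=K*R\psi+K^\perp*\psi,$$
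whence the second bound in \eqref{kernel}.

The gradient of the heat kernel at time $\tau$ has $L^1$ norm $C\tau^{-1/2}$. The identity $\psi=e^{r\Delta}\psi-\int_0^re^{\tau\Delta}\Delta\psi\dd\tau$ thus yields
$$\|\nabla\psi\|_0\lesssim r^{-1/2}\|\psi\|_0+r^{1/2}\|\Delta\psi\|_0.$$
Optimizing in $r$ proves \eqref{interp} for $k=0$. For general $k$, apply this case to each $Z^\gamma\psi$ and use Lemma \ref{lem_comm}(a).
\end{proof}

\section{The main results}\label{sec_results}

We use a single weight,
$$w(t,s,u):=\Big\langle\frac s{1+t}\Big\rangle^{-M}\langle u\rangle^{-M}.$$

\begin{theorem}\label{thm_global}
Let $N\geq1$ and $M>3$. There is $\e_0>0$ such that, if $f_0\in C^N$ and
\begin{equation}\label{data}
\sum_{|\beta|\leq N}\sup_{s,u}\,\langle s\rangle^M\langle u\rangle^M|Z^\beta\bar f_0|(s,u)\leq\e\leq\e_0,
\end{equation}
then \eqref{VP} has a global solution, which is unique on every interval $[0,T]$. It satisfies:
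\begin{enumerate}
\item $e^t|\nabla_xZ^\gamma\phi|\lesssim\e$ for $|\gamma|\leq N$;
\item $|Z^\beta g|\lesssim\e(1+t)^{\beta_u}w$ for $|\beta|\leq N$;
\item $e^{2t}|\rho(Z^\beta f)|\lesssim\e$ for $|\beta|\leq N-1$, and $e^{2t}|\rho(Z^\beta f)|\lesssim\e(1+t)^{N+2}$ for $|\beta|=N$.
\end{enumerate}
\end{theorem}

Given a function $Q$ on the plane and a word $Z^\beta=Z_1\cdots Z_n$, we set $Q^\beta:=0$ if the word has a stable letter, and $Q^\beta:=(Z_1-c_{Z_1})\cdots(Z_n-c_{Z_n})Q$ otherwise.

\begin{theorem}\label{thm_scatt}
Let $f$ be the solution given by Theorem \ref{thm_global}. There are bounded integrable functions $\bar f_\infty\in C^{N-1}(\R^4)$ and $Q_\infty=\int\bar f_\infty(s,\cdot)\dd s\in C^{N-1}(\R^2)$ with the following properties. The field $\nabla\phi_\infty:=4K*Q_\infty$ is of class $C^N$, and $\|\nabla\phi_\infty\|_N+\|Q_\infty\|_{N-1}\lesssim\e$. Moreover, for $|\beta|,|\gamma|,k\leq N-1$:
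\begin{enumerate}
\item The normalized stable averages satisfy
$$\langle u\rangle^M\Big|e^{2t}\int_{\R^2}\overline{Z^\beta f}(t,s,e^tu)\dd s-Q_\infty^\beta(u)\Big|\lesssim\e(1+t)^{|\beta|+3}e^{-2t}.$$
\item The spatial densities satisfy
$$\big|e^{2t}\rho(Z^\beta f)(t,x)-4Q^\beta_\infty(e^{-t}x)\big|\lesssim\e(1+t)^{|\beta|+4}e^{-2t}.$$
\item The force field satisfies
$$\big|e^t\nabla_xZ^\gamma\phi(t,e^tu+e^{-t}s)-\nabla Z^\gamma\phi_\infty(u)\big|\lesssim\e\big((1+t)^{|\gamma|+4}+|s|\big)e^{-2t}.$$
\item With $S_\C(t,s,u):=e^{-t}\big(s+\frac{\mu t}2\nabla\phi_\infty(u)\big)$, the distribution function satisfies
$$\Big|\nabla_{s,u}^k\Big[\bar f\big(t,S_\C(t,s,u),e^tu\big)-\bar f_\infty(s,u)\Big]\Big|\lesssim\e(1+t)^{2k+4}e^{-2t}\Big\langle\frac s{1+t}\Big\rangle^{1-M}\langle u\rangle^{-M}.$$
\item If $N\geq2$ and $Z\in\lambda_u$, then $\|Z^{\mathrm{mod}}f(t)\|_{L^\infty_{x,v}}\lesssim\e$, where
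$$Z^{\mathrm{mod}}:=Z+\frac{\mu t}2\sum_{i=1}^2\big[\partial_i(Z-c_Z)\phi_\infty\big]\Big(\frac{x+v}{2e^t}\Big)S_i.$$
\end{enumerate}
\end{theorem}

Theorem \ref{thm_intro} consists of the undifferentiated cases of (a), (c) and (d), with $f_\infty(x,v)=\bar f_\infty(s,u)$. If $f_0\geq0$, then $f\geq0$ and hence $f_\infty\geq0$.

\begin{remark}\label{rem_compare}
These statements contain \cite[Theorems 3.1 and 3.2]{BVV23}, as we now explain. We refer to the version of October 2023.
\begin{enumerate}
\item It is assumed there that $N\geq2$, $M\geq6$, and that $\langle s\rangle^{M+|\kappa|}\langle u\rangle^{M+|\xi|}|\partial_s^\kappa\partial_u^\xi\bar f_0|$ is small for $|\kappa|+|\xi|\leq N$. This implies \eqref{data}, because $Z^\beta$ is a combination of operators $s^au^b\partial_s^\kappa\partial_u^\xi$ with $|a|\leq|\kappa|$ and $|b|\leq|\xi|$.
\item The weighted estimates there follow from ours, since $\langle s\rangle\leq(1+t)\langle s/(1+t)\rangle$. Stable vector fields acting on $\phi$ need no separate treatment, since they act as $e^{-2t}U_i$. The top order loss $e^{\sigma t}$ of \cite{BVV23} disappears for the field and becomes polynomial for $f$ and $\rho(f)$.
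\item Two normalizations in that version have to be adjusted. First, the Jacobian $4$ in \eqref{dictionary} is omitted there: the limit of the rescaled density, which is the source of $\phi_\infty$, is $4Q_\infty$. Second, we write $Z^\gamma\phi_\infty$ where that version has the potential generated by $Z^\gamma Q_\infty$. Apart from the factor $4$, the two agree unless $L$ occurs, in which case $\Delta L=(L+2)\Delta$ imposes our form.
\end{enumerate}
\end{remark}

\section{Global existence for small data}\label{sec_global}

Let $\delta\in(0,1]$ be a constant, depending only on $N$, which is fixed in the next proof. We call a field $E:[0,\infty)\times\R^2\to\R^2$ \emph{admissible} if it is continuous together with its $y$-derivatives of order at most $N$, and if
$$\sup_{t\geq0}\|E(t)\|_N\leq\delta.$$
The characteristic system of $\T_E$,
\begin{equation}\label{char}
\dot s=\frac\mu2E(t,y),\qquad\dot u=-\frac\mu2e^{-2t}E(t,y),
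\end{equation}
then has a global flow of class $C^N$ in $(s,u)$. So the linear problem $\T_Eg=0$, $g(0)=\bar f_0$ has a unique $C^1$ solution, and its $(s,u)$-derivatives of order at most $N$ exist and are continuous. We assume \eqref{data} and look for a fixed point of the map
$$\F(E):=K*\varrho,\qquad\varrho(t):=4I_t[g(t)].$$

\subsection{Polynomial bounds for the distribution}

\begin{proposition}\label{prop_g}
If $E$ is admissible, then $|Z^\beta g|\lesssim\e(1+t)^{\beta_u}w$ for $|\beta|\leq N$.
\end{proposition}

\begin{proof}
Apply $Z^\beta$ to $\T_Eg=0$. By the Leibniz rule, \eqref{on_y} and Lemma \ref{lem_comm}(a), $\T_EZ^\beta g$ is a constant linear combination of terms
$$e^{-2lt}\,(Z^\gamma E^i)(t,y)\,D_jZ^\alpha g,\qquad|\gamma|\leq N.$$
Here $Z^\alpha$ is obtained from $Z^\beta$ by deleting at least one letter, and $l$ is the number of deleted stable letters. If $l=0$, then $\alpha_u<\beta_u$. Since $D_j=S_j-e^{-2t}U_j$, it follows that
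\begin{equation}\label{commuted}
|\T_EZ^\beta g|\lesssim\delta\sum_{|\alpha|\leq N,\ \alpha_u<\beta_u}|Z^\alpha g|+\delta e^{-2t}\sum_{|\alpha|\leq N}|Z^\alpha g|.
\end{equation}
For $|\beta|=N$, we read $\T_E$ as the derivative along characteristics. Indeed, once integrated along a characteristic, the commuted equation involves only $N$ derivatives, so it follows from the smooth case by mollifying $E$ and $\bar f_0$.

Fix a characteristic $(s(t),u(t))$ starting from $(s_0,u_0)$, and set
$$m(t):=\max_{|\beta|\leq N}\ \max_{0\leq\tau\leq t}\ (1+\tau)^{-\beta_u}|Z^\beta g|(\tau,s(\tau),u(\tau)).$$
The first sum in \eqref{commuted} is empty if $\beta_u=0$, and is $O(m(t)(1+t)^{\beta_u-1})$ otherwise. The second sum is $O(m(t)(1+t)^N)$. Integrating, we get $m(t)\leq m(0)+C\delta m(t)$, with $C$ depending only on $N$. We fix $\delta$ so that $C\delta\leq\frac12$. Then
$$m(t)\leq2m(0)\leq2\e\langle s_0\rangle^{-M}\langle u_0\rangle^{-M}\lesssim\e\,w(t,s(t),u(t)),$$
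because $|s(t)-s_0|\leq t$ and $|u(t)-u_0|\leq1$ by \eqref{char}.
\end{proof}

\subsection{Boundedness and convergence of the force field}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop_E}
Let $E$ be admissible and $F=\F(E)$. Then $t\mapsto F(t)\in C^N$ is continuous for the norm $\|\cdot\|_N$, and converges in this norm to some $F_\infty$ as $t\to\infty$. Moreover,
\begin{equation}\label{field_bounds}
\|F(t)\|_N\lesssim\e,\qquad\|F(t)-F_\infty\|_k\lesssim\e(1+t)^{k+4}e^{-2t}\quad\text{for }k\leq N-1.
\end{equation}
\end{proposition}

\begin{proof}
Let $J(t):=4I_t[s\,g(t)]$. For any $h$ we have $\|I_t[h]\|_{L^1}\leq\|h\|_{L^1}$ and $\|I_t[h]\|_{L^\infty}\leq\int\sup_u|h|\dd s$. Also, as $M>3$,
\begin{equation}\label{moments}
\int_{\R^2}|s|^l\Big\langle\frac s{1+t}\Big\rangle^{-M}\dd s\lesssim(1+t)^{l+2},\qquad l\in\{0,1\}.
\end{equation}
Hence Lemma \ref{lem_comm}(b) and Proposition \ref{prop_g} give, for $|\gamma|\leq N$,
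\begin{equation}\label{crude}
\|Z^\gamma\varrho(t)\|_{L^1\cap L^\infty}\lesssim\e(1+t)^{|\gamma|+2},\qquad\|Z^\gamma J(t)\|_{L^1\cap L^\infty}\lesssim\e(1+t)^{|\gamma|+3}.
\end{equation}
Since $I_t[\partial_tg]=-\frac\mu2E\cdot I_t[Dg]=0$, differentiating the definition of $\varrho$ yields the conservation of mass
\begin{equation}\label{mass}
\partial_t\varrho=2e^{-2t}\,\nabla\cdot J.
\end{equation}
For $t\leq t'$, consider the increment of the potential,
$$\psi:=2\int_t^{t'}e^{-2\tau}\big(K^1*J^1+K^2*J^2\big)(\tau)\dd\tau.$$
The kernel $K$ is the gradient of the fundamental solution of $\Delta$, so that $K^i*\partial_jJ^i=K^j*\partial_iJ^i$. Thus \eqref{mass} gives
$$\nabla\psi=F(t')-F(t),\qquad\Delta\psi=\varrho(t')-\varrho(t).$$
By \eqref{kernel} and \eqref{crude},
\begin{equation}\label{psi}
\|\psi\|_k\lesssim\e\int_t^{t'}(1+\tau)^{k+3}e^{-2\tau}\dd\tau\quad\text{for }k\leq N,\qquad\|\Delta\psi\|_N\lesssim\e(1+t')^{N+2}.
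\end{equation}
The interpolation inequality \eqref{interp} now shows that
$$\|F(t')-F(t)\|_N\lesssim\e\,(t'-t)^{1/2}(1+t)^{N+3}e^{-t}\qquad\text{for }t\leq t'\leq t+1.$$
This proves continuity in time. Summing over unit intervals proves convergence. It also proves the first bound in \eqref{field_bounds}, since $\|F(0)\|_N\lesssim\e$ by \eqref{kernel} and \eqref{crude}. For the second bound, use $\|\nabla\psi\|_k\lesssim\|\psi\|_{k+1}$ and the first estimate in \eqref{psi}, and let $t'\to\infty$.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem \ref{thm_global}]
By Proposition \ref{prop_E}, we can choose $\e_0$ so that $\F$ maps admissible fields to admissible fields.

Fix $T>0$. Let $E$ be admissible, with associated distribution $g$. Let $E'$ be bounded and continuous on $[0,T]\times\R^2$, and let $g'$ be a $C^1$ solution of $\T_{E'}g'=0$ with $g'(0)=\bar f_0$. Then
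$$\T_{E'}(g-g')=\frac\mu2(E'-E)(t,y)\cdot Dg.$$
By Peano's theorem, a characteristic of $\T_{E'}$ passes through each point, and along it $s$ and $u$ move by a bounded amount on $[0,T]$. Proposition \ref{prop_g} therefore bounds $\langle s\rangle^M\langle u\rangle^M|g-g'|$ by a multiple of $\int_0^t\|E-E'\|_0\dd\tau$. By \eqref{kernel},
\begin{equation}\label{stability}
\big\|4K*I_t[g-g']\big\|_0\leq C_T\int_0^t\|E(\tau)-E'(\tau)\|_0\dd\tau,\qquad t\leq T,
\end{equation}
where $C_T$ depends only on $T$, $\sup|E'|$, $N$ and $M$.

Set $E_0=0$ and $E_{n+1}=\F(E_n)=K*\varrho_n$. By \eqref{stability}, we have $\|E_{n+1}-E_n\|_0\leq\delta(C_TT)^n/n!$ on $[0,T]$, so $E_n$ converges uniformly there. By \eqref{crude}, $\Delta E_{n+1}=\nabla\varrho_n$ is bounded in $\|\cdot\|_{N-1}$ on $[0,T]$, uniformly in $n$. Apply \eqref{interp} with $k=0$ to $\partial_y^\kappa(E_n-E_{n'})$, successively for $|\kappa|=0,\dots,N-1$. This shows that all $y$-derivatives of $E_n$ of order at most $N$ converge uniformly on $[0,T]\times\R^2$. As $T$ is arbitrary, the limit $E$ is admissible, and $\F(E)=E$ by \eqref{stability}. We have solved \eqref{system}. Uniqueness follows from \eqref{stability} and Gr\"onwall's lemma.

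It remains to read off the estimates. By Lemma \ref{lem_comm}(a), there are constant matrices $A^\gamma_{\gamma'}$ such that $\nabla Z^\gamma=\sum_{|\gamma'|\leq|\gamma|}A^\gamma_{\gamma'}Z^{\gamma'}\nabla$ on the plane. Thus
\begin{equation}\label{phi_E}
e^t\nabla_xZ^\gamma\phi(t,e^ty)=\sum_{|\gamma'|\leq|\gamma|}A^\gamma_{\gamma'}Z^{\gamma'}E(t,y),
\end{equation}
and (a) follows from \eqref{field_bounds}. Part (b) is Proposition \ref{prop_g}. By \eqref{dictionary} and Lemma \ref{lem_comm}(b), we have $e^{2t}|\rho(Z^\beta f)|\lesssim\|\varrho(t)\|_{|\beta|}$. Now $\|\varrho(t)\|_N\lesssim\e(1+t)^{N+2}$ by \eqref{crude}, while integrating \eqref{mass} and using \eqref{crude} gives $\|\varrho(t)\|_{N-1}\lesssim\e$. This is (c).
\end{proof}

\section{Modified scattering}\label{sec_scatt}

We now prove Theorem \ref{thm_scatt}. Let $(g,E)$ be the solution just constructed. Proposition \ref{prop_E} applies with $F=E$. We denote the limit by $E_\infty$, so that $E_\infty\in C^N$ and $\|E_\infty\|_N\lesssim\e$.

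\subsection{Stable averages and the spatial density}

Let $Q(t):=I_\infty[g(t)]$. Since $D$ annihilates functions of $y$, the Vlasov equation reads $\partial_tg=-\frac\mu2D\cdot(E(t,y)g)$. Integrating in $s$ at fixed $u$, we find
$$\partial_tQ=\frac\mu2e^{-2t}\,\nabla_u\cdot I_\infty\big[E(t,y)g\big].$$
By \eqref{on_y} and Proposition \ref{prop_g}, $|Z^\gamma(E(t,y)g)|\lesssim\e(1+t)^{|\gamma|}w$ for $|\gamma|\leq N$. Lemma \ref{lem_comm}(b) and \eqref{moments} then give
$$|\partial_tZ^\gamma Q|\lesssim\e(1+t)^{|\gamma|+3}e^{-2t}\langle u\rangle^{-M},\qquad|\gamma|\leq N-1.$$
Hence $Q(t)$ converges to some $Q_\infty\in C^{N-1}$, the same bound holds for $Z^\gamma(Q(t)-Q_\infty)$, and $|Z^\gamma Q_\infty|\lesssim\e\langle u\rangle^{-M}$. Since $I_\infty[Z^\beta g(t)]=Q(t)^\beta$ by Lemma \ref{lem_comm}(b), this proves (a), in view of \eqref{dictionary}.

Part (b) follows from (a), \eqref{dictionary} and the mean value theorem:
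$$\big|I_t[Z^\beta g]-I_\infty[Z^\beta g]\big|\leq e^{-2t}\int_{\R^2}|s|\sup_u|\nabla_uZ^\beta g|\dd s\lesssim\e(1+t)^{|\beta|+4}e^{-2t}.$$

\subsection{The asymptotic force field}

By (b) and \eqref{crude}, $\varrho(t)-4Q_\infty$ decays exponentially in $L^\infty$ and grows at most polynomially in $L^1$. The first inequality in \eqref{kernel} thus identifies
$$E_\infty=4K*Q_\infty=\nabla\phi_\infty.$$
Since $|y-u|=e^{-2t}|s|$, the two bounds in \eqref{field_bounds} and the mean value theorem give
\begin{equation}\label{difference}
|Z^\gamma E(t,y)-Z^\gamma E_\infty(u)|\lesssim\e\big((1+t)^{|\gamma|+4}+|s|\big)e^{-2t},\qquad|\gamma|\leq N-1.
\end{equation}
Together with \eqref{phi_E} and the same formula for $\nabla Z^\gamma\phi_\infty$, this proves (c).

\subsection{The scattering state and its regularity}

Set
$$\Theta_t(s,u):=\Big(s+\frac{\mu t}2E_\infty(u),\,u\Big),\qquad\tilde g(t):=g(t)\circ\Theta_t,\qquad\tilde w:=\Big\langle\frac s{1+t}\Big\rangle w,$$
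so that $\tilde g(t,s,u)=\bar f(t,S_\C(t,s,u),e^tu)$. By \eqref{system},
\begin{equation}\label{eq_G}
\partial_t\tilde g=G\circ\Theta_t,\qquad G:=\frac\mu2\big(E_\infty(u)-E(t,y)\big)\cdot\nabla_sg+\frac\mu2e^{-2t}E(t,y)\cdot\nabla_ug.
\end{equation}
Let $k\leq N-1$. We have
$$\big|\nabla^k_{s,u}\big(E_\infty(u)-E(t,y)\big)\big|\lesssim(1+t)^{k+4}e^{-2t}\Big\langle\frac s{1+t}\Big\rangle.$$
For pure $u$-derivatives this follows from \eqref{difference}. Any $s$-derivative kills $E_\infty(u)$ and produces a factor $e^{-2t}$ on $E(t,y)$. Also, by Proposition \ref{prop_g},
$$|\nabla_{s,u}^k\nabla_sg|\lesssim\e(1+t)^kw,\qquad|\nabla_{s,u}^k\nabla_ug|\lesssim\e(1+t)^{k+1}w.$$
The Leibniz rule therefore gives $|\nabla^k_{s,u}G|\lesssim\e(1+t)^{k+4}e^{-2t}\tilde w$.

The derivatives of $\Theta_t$ of orders $1$ to $N$ are $O(1+t)$. Moreover $\tilde w\circ\Theta_t\lesssim\tilde w$, since $\Theta_t$ moves $s$ by at most $t$. By the chain rule,
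\begin{equation}\label{final}
|\partial_t\nabla^k_{s,u}\tilde g|\lesssim\e(1+t)^{2k+4}e^{-2t}\,\tilde w,\qquad k\leq N-1.
\end{equation}
So $\tilde g(t)$ converges uniformly, with its derivatives of order at most $N-1$, to some $\bar f_\infty\in C^{N-1}$. For $\tau\geq t$ we have $\tilde w(\tau,\cdot)\leq(\frac{1+\tau}{1+t})^{M-1}\tilde w(t,\cdot)$. Integrating \eqref{final} over $[t,\infty)$ thus proves (d). Integrating it over $[0,t]$ instead gives
\begin{equation}\label{uniform}
|\nabla^k_{s,u}\tilde g|\lesssim\e\langle s\rangle^{1-M}\langle u\rangle^{-M},\qquad k\leq N-1.
\end{equation}
In particular $\bar f_\infty\in L^1\cap L^\infty$. Since $\Theta_t$ is a translation in $s$ for each fixed $u$, we have $Q(t)=I_\infty[\tilde g(t)]$, and dominated convergence gives $Q_\infty=I_\infty[\bar f_\infty]$.

Finally, let $N\geq2$. For $Z=U_i$, $L$, $R$, the chain rule gives
$$Z\tilde g=\Big(Zg+\frac{\mu t}2B_Z(u)\cdot\nabla_sg\Big)\circ\Theta_t,$$
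where $B_Z$ is $\partial_iE_\infty$, $LE_\infty-E_\infty$, $RE_\infty-E_\infty^\perp$, respectively. In each case $B_Z=\nabla(Z-c_Z)\phi_\infty$, so the expression in parentheses is $Z^{\mathrm{mod}}f$, written in the variables of $g$. As $|Z\tilde g|\lesssim\e$ by \eqref{uniform} with $k=1$, we obtain (e). This completes the proof of Theorem \ref{thm_scatt}, and hence of Theorem \ref{thm_intro}.\qed

\end{document}
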